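\documentclass[a4paper, reqno]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Kd}{\mathcal{K}_d}
\newcommand{\Knaive}{\mathcal{K}_d^{\mathrm{naive}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

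\begin{document}

\title[Kernels of polarizations]{Kernels of polarizations and polarized truncated Barsotti--Tate groups, including the $2$-adic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Let $G$ be a finite locally free commutative group scheme over an arbitrary base, and let $e$ be a perfect pairing on $G$.
	We prove that $(G,e)$ is \'etale locally the kernel of a polarization of an abelian scheme if and only if, locally, $e(x,y)=u(x,y)/u(y,x)$ for an invertible function $u$.
	Away from $2$ this says that $e$ is alternating; at $2$ it is a stronger, closed condition.
	The moduli stacks of polarized abelian schemes are smooth over the stack of such pairs $(G,e)$, and the latter is flat over $\Z$.
	This gives symplectic versions of the embedding theorem of Raynaud and of the lifting theorem of Oort and Mumford.
	We also obtain an intrinsic definition of principally polarized truncated Barsotti--Tate groups for all primes $p$, and we extend Wedhorn's deformation theorem for these objects to $p=2$.

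	[2020 Mathematics Subject Classification: 14L15, 14K10, 14L05]
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The kernel of a polarization $\lambda$ of an abelian scheme is a finite group scheme with a perfect alternating pairing $e^{\lambda}$, the commutator pairing of Mumford \cite[\S 23]{Mum70}.
(All finite group schemes in this paper are commutative and locally free.)
When $\lambda$ is $p^n$ times a principal polarization, this is the $p^n$-torsion with its Weil pairing.
We ask which group schemes with pairing arise in this way, and how they deform.

If the pairings are ignored, there are three classical theorems.
By Raynaud, every finite group scheme is locally the kernel of an isogeny of abelian schemes \cite[Thm.\ 3.1.1]{BBM82}.
By Oort and Mumford, every finite group scheme over an algebraically closed field lifts to characteristic $0$ \cite{OM68}.
By Grothendieck, truncated Barsotti--Tate groups are unobstructed, and their deformations are induced by deformations of $p$-divisible groups \cite{Ill85}.
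Wedhorn \cite{Wed01} proved the third theorem in the presence of polarizations and endomorphisms, for $p \neq 2$.

For $p=2$, the difficulty begins with the definition.
There are perfect alternating pairings on truncated Barsotti--Tate groups which do not come from any polarized $p$-divisible group.
Over a perfect field one avoids them by asking that the form on the Dieudonn\'e module be alternating, see Oort \cite{Oor01} and Moonen \cite{Moo01}.
In families, one can replace the group scheme by a cohomological object: an $F$-zip as in Moonen and Wedhorn \cite{MW04}, or a prismatic $F$-gauge as in Gardner and Madapusi \cite{GM24}, who construct smooth stacks of such objects for all primes and all levels.
This leaves the problem of finding a condition on the pairing itself, valid over any base, that singles out the right objects.

We give such a condition and use it to prove all three theorems for group schemes with a perfect pairing, at all primes.
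To our knowledge, the first two are new even when $2$ is invertible.
All three follow from one smoothness theorem for the morphism that sends a polarization to its kernel.
Additional endomorphisms are not considered.
\smallskip

Here are the precise statements.
We begin with the naive moduli problem.
For $d \geq 1$, let $\Knaive$ be the algebraic stack over $\Z$ of pairs $(G,e)$, where $G$ is a finite group scheme of order $d^2$ and $e: G \times G \to \Gm$ is a perfect pairing with $e(x,x)=1$.
Let $\cA_{g,d}$ be the stack of abelian schemes of dimension $g$ with a polarization of degree $d^2$.
There is a morphism
\begin{equation*}
	\kappa: \cA_{g,d} \longrightarrow \Knaive, \qquad (A,\lambda) \longmapsto (\ker \lambda, e^{\lambda}).
\end{equation*}
The target is too large in characteristic $2$.

\begin{prop} \label{IN_naive}
	Let $d = 2^n$ with $n \geq 1$.
	For every $g \geq 1$, the morphism $\kappa: \cA_{g,d} \to \Knaive$ is neither smooth nor surjective.
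\end{prop}

The cause is the pairing $1+xy$ on $\alpha_2$.
It is alternating because $x^2=0$, but it is not a commutator pairing.
The following condition removes it.

\begin{defn}
	A pairing $e$ on a finite group scheme $G$ over $S$ is \emph{strongly alternating} if, Zariski locally on $S$, there is an invertible function $u$ on $G \times_S G$ such that
	\begin{equation*}
		e(x,y) = u(x,y)/u(y,x).
	\end{equation*}
\end{defn}

The function $u$ is not required to have any compatibility with the group law.
The condition is equivalent to $e(x,x)=1$ together with the vanishing of the minors of a certain size of an explicit matrix (Proposition \ref{PR_closed}).
So it defines a closed substack $\Kd \subseteq \Knaive$.
The two stacks agree over $\Z[1/2]$, and $\kappa$ factors through $\Kd$.
Our main result is the following, see Theorem \ref{KE_thm}.

\begin{thm} \label{IN_main}
	The morphism $\kappa: \cA_{g,d} \to \Kd$ is smooth.
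	It is surjective if $g$ is sufficiently large in terms of $d$.
\end{thm}

Thus a pair $(G,e)$ over any scheme is \'etale locally the kernel of a polarization if and only if $e$ is perfect and strongly alternating (Corollary \ref{KE_Raynaud}).
Combined with the results of Mumford, Norman and Oort on $\cA_{g,d}$, the theorem also identifies the flat closure of the naive stack, see Theorem \ref{KE_flat}.

\begin{thm}
	The stack $\Kd$ is flat and a local complete intersection over $\Z$, and it is the schematic closure of the generic fiber in $\Knaive$.
	A finite group scheme with a perfect alternating pairing over an algebraically closed field of characteristic $p$ lifts to characteristic $0$ if and only if the pairing is strongly alternating.
	For $p \neq 2$ this is always the case.
\end{thm}

We turn to truncated Barsotti--Tate groups.
Fix any prime $p$.
Let $\cB_{g,n}$ be the stack over $\Z$ of pairs $(G,e)$, where $G$ is a truncated Barsotti--Tate group of level $n$ and height $2g$, and $e$ is a perfect strongly alternating pairing.
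Write $\cA_g = \cA_{g,1}$.
The next statement is Theorem \ref{BT_thm}.

\begin{thm}
	The stack $\cB_{g,n}$ is algebraic and smooth over $\Z$.
	The morphism $\cA_g \to \cB_{g,n}$ given by the $p^n$-torsion and the truncation morphism $\cB_{g,n+1} \to \cB_{g,n}$ are smooth and surjective.
\end{thm}

It follows that every strongly alternating infinitesimal deformation of the truncation of a principally quasi-polarized $p$-divisible group over an affine base comes from a deformation of that $p$-divisible group (Corollary \ref{BT_cor}).
For $p \neq 2$ this recovers the symplectic case of Wedhorn's theorem.

The link between the function $u$ and abelian schemes is provided by theta groups, that is, central extensions of $G$ by $\Gm$.
The following result does not need $e$ to be perfect, see Theorem \ref{TH_thm}.

\begin{thm} \label{IN_theta}
	A pairing on a finite group scheme over an arbitrary scheme is \'etale locally the commutator pairing of a theta group if and only if it is strongly alternating.
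\end{thm}

The exceptional behavior of $\alpha_2$ is not new.
It underlies Breen's nonzero class in $\operatorname{Ext}^2(\alpha_2,\Gm)$ \cite{Bre69}.
Over a field, the corresponding obstruction for triangular Hopf algebras was analyzed by Etingof and Gelaki \cite{EG21}.
What we need, and what Theorem \ref{IN_theta} supplies, is a criterion over non-reduced bases of mixed characteristic.

To prove smoothness in Theorem \ref{IN_main}, write $\lambda = \varphi_L$.
Given a deformation of $(\ker\lambda, e^{\lambda})$, we first deform the theta group of $L$.
We then deform the $\Gm$-torsor attached to $L$ together with the action of this group.
The obstruction has two parts.
One vanishes by Grothendieck's argument for the unobstructedness of abelian schemes, and the other vanishes because $e^{\lambda}$ is perfect.
\smallskip

The paper is arranged as follows.
Section \ref{PR} treats strongly alternating pairings and describes them over algebraically closed fields.
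Kernels of polarizations are the subject of section \ref{KE}, and truncated Barsotti--Tate groups that of section \ref{BT}.
The proof of Theorem \ref{IN_theta} is postponed to section \ref{TH}; it uses only Proposition \ref{PR_closed} and Lemma \ref{PR_theta}.

\section{Preliminaries on pairings and theta groups}
\label{PR}

Let $G$ be a finite group scheme over a scheme $S$, with Cartier dual $G^D$.
We regard $\cO_G$ as a locally free $\cO_S$-algebra.
For a function $u$ on $G \times G = G \times_S G$, put $u^t(x,y) = u(y,x)$.
A \emph{pairing} is a bimultiplicative morphism $e: G \times G \to \Gm$.
It is \emph{perfect} if it induces an isomorphism $G \to G^D$, \emph{skew} if $e e^t = 1$, and \emph{alternating} if its restriction to the diagonal is $1$.

\begin{defn}
	The pairing $e$ is \emph{strongly alternating} if, Zariski locally on $S$, we have $e = u/u^t$ for a unit $u$ of $\cO_G \otimes \cO_G$.
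\end{defn}

Strongly alternating pairings are alternating, and alternating pairings are skew.
The strongly alternating pairings form a group.
They are stable under base change and under pullback by homomorphisms.

\begin{prop} \label{PR_closed}
	Let $G$ have order $N$ and put $r = N(N-1)/2$.
	For a pairing $e$, let $\tau$ be the $\cO_S$-linear endomorphism $f \mapsto e f^t$ of $\cO_G \otimes \cO_G$.
	Then $e$ is strongly alternating if and only if it is alternating and
	\begin{equation} \label{PR_wedge}
		{\textstyle\bigwedge^{r+1}} (1-\tau) = 0.
	\end{equation}
	In particular, the condition is closed and fpqc local on $S$.
\end{prop}

\begin{proof}
	The equation $e = u/u^t$ means that the unit $u$ lies in $\ker(1-\tau)$.
	In that case $\tau(uf) = u f^t$, so $1-\tau$ is conjugate to $f \mapsto f - f^t$.
	The latter map factors through $\bigwedge^2 \cO_G$, which has rank $r$.
	This gives \eqref{PR_wedge}.

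	For the converse, let $e$ be alternating, so that $\tau^2=1$.
	Suppose first that $S$ is the spectrum of an algebraically closed field.
	We claim that $1-\tau$ has rank at least $r$, and that its kernel contains a unit if equality holds.

	Write $\cO_G = \prod_a \cO_a$ as a product of $s$ local algebras, each of dimension $m = N/s$.
	For $a \neq b$, the involution $\tau$ exchanges $\cO_a \otimes \cO_b$ and $\cO_b \otimes \cO_a$.
	On their product, $1-\tau$ has rank $m^2$ and kills the unit $(1,\tau(1))$.
	On the local algebra $\cO_a \otimes \cO_a$, the function $e$ is $1$ modulo the maximal ideal.
	So $\tau$ preserves the powers of this ideal and induces the ordinary transposition on the associated graded algebra $\gr \cO_a \otimes \gr \cO_a$.
	Hence $\gr \ker(1-\tau)$ is contained in the space of symmetric tensors, which has dimension $m(m+1)/2$.
	The rank of $1-\tau$ on $\cO_a \otimes \cO_a$ is therefore at least $\binom{m}{2}$.
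	In case of equality, $\gr \ker(1-\tau)$ contains $1 \otimes 1$, so the kernel contains a unit.
	Since $\binom{s}{2}m^2 + s\binom{m}{2} = r$, the claim follows.

	Now let $S$ be arbitrary and assume \eqref{PR_wedge}.
	Take a point of $S$ with residue field $k$.
	By the claim, some $r \times r$ minor of $1-\tau$ is invertible near this point.
	All larger minors vanish, so $Q = \ker(1-\tau)$ is locally a direct summand whose formation commutes with base change.
	It is a module over the algebra $C$ of symmetric functions on $G \times G$.
	By the claim, $Q \otimes \overline{k}$ contains a unit, and it is freely generated over $C \otimes \overline{k}$ by that unit.
	By descent, $Q \otimes k$ is an invertible module over the artinian ring $C \otimes k$, hence free.
	A generator is a unit of $\cO_G \otimes \cO_G \otimes k$, as one sees over $\overline{k}$.
	Any lift of it to $Q$ is a unit over a neighborhood of the given point, because $G \times G$ is finite over $S$.
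\end{proof}

\begin{rmk} \label{PR_auto}
	If $2$ is invertible on $S$, every alternating pairing is strongly alternating.
	Indeed, at a geometric point, $1+e$ is a $\tau$-invariant unit of each $\cO_a \otimes \cO_a$, so $1-\tau$ has rank $r$ there.
	As $(1-\tau)/2$ is idempotent, \eqref{PR_wedge} follows.
	The same conclusion then holds if $\cO_S$ has no $2$-torsion, since \eqref{PR_wedge} can be checked after inverting $2$.
\end{rmk}

\begin{lem} \label{PR_alpha}
	Let $G$ be a finite group scheme over an algebraically closed field $k$ of characteristic $2$, and let $f: G \to \alpha_2$ be a nonzero homomorphism.
	Let $R$ be a $k$-algebra and $c \in R$.
	Then $1 + c\, f \otimes f$ is an alternating pairing on $G_R$.
	It is strongly alternating only if $c=0$.
\end{lem}

\begin{proof}
	The first assertion follows from $f^2=0$.
	For the second, we may assume that $R$ is local.
	We may also replace $G$ by its identity component, since $f$ vanishes on $G_{\mathrm{red}}$.
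	Let $\mathfrak{m} \subseteq \cO_G$ be the maximal ideal, and let $f \in \mathfrak{m}^j \setminus \mathfrak{m}^{j+1}$.
	Choose a linear form $\psi$ on $\cO_G$ with $\psi(f)=1$ and $\psi(\mathfrak{m}^{j+1})=0$.
	Then $\psi(fh) = h(0)$ for all $h$.
	If the pairing equals $u/u^t$, we have $u - u^t = c\,(f \otimes f)\,u^t$.
	Applying $\psi \otimes \psi$ gives $0 = c\,u(0,0)$, so $c=0$.
\end{proof}

A \emph{theta group} over $G$ is a central extension $1 \to \Gm \to \cG \to G \to 0$ of group schemes.
The commutator of $\cG$ induces a pairing on $G$.

\begin{lem} \label{PR_theta}
	\begin{enumerate}
		\item A commutative theta group splits fppf locally on $S$.
		\item A pairing which is fppf locally the commutator pairing of a theta group is strongly alternating.
	\end{enumerate}
\end{lem}

\begin{proof}
	(1) This is well known.
	If $N$ kills $G$, then $\cG[N]$ is an extension of $G$ by $\mu_N$, so $\cG[N]^D \to \Z/N$ is faithfully flat.
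	A preimage of $1$ defines a retraction of $\cG = (\cG[N] \times \Gm)/\mu_N$ onto $\Gm$.

	(2) Since $G$ is finite over $S$, the $\Gm$-torsor $\cG \to G$ has a section $z$ Zariski locally on $S$.
	Write $z(x)z(y) = u(x,y)z(x+y)$.
	The commutator pairing is $u/u^t$.
	Now use that the condition is fppf local.
\end{proof}

The converse of part (2) is Theorem \ref{TH_thm}.
It has the following consequence.

\begin{lem} \label{PR_descent}
	Let $\pi: H \to G$ be a faithfully flat homomorphism of finite group schemes and $e$ a pairing on $G$.
	If $\pi^{\ast}e$ is strongly alternating, then so is $e$.
\end{lem}

\begin{proof}
	We work fppf locally on $S$.
	By Theorem \ref{TH_thm}, there is a theta group $\mathcal{H}$ over $H$ with commutator pairing $\pi^{\ast}e$.
	The preimage of $\ker \pi$ is central in $\mathcal{H}$.
	By Lemma \ref{PR_theta} (1), we can lift $\ker \pi$ to a central subgroup.
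	The quotient of $\mathcal{H}$ by this subgroup is a theta group over $G$ with commutator pairing $e$.
\end{proof}

Let now $k$ be an algebraically closed field of characteristic $p$, with Witt ring $W$, Frobenius $\sigma$ and $K = W[1/p]$.
We use covariant Dieudonn\'e theory and its compatibility with Cartier duality (\cite{Oda69}, \cite[Chap.\ III]{Fon77}) in the following form.
Finite group schemes of $p$-power order correspond to modules $M$ of finite length over the Dieudonn\'e ring $D = W[F,V]$.
Pairings $e$ correspond, additively and functorially, to $W$-bilinear maps $b: M \times M \to K/W$ with
\begin{equation} \label{PR_FV}
	b(Fx,y) = b(x,Vy)^{\sigma}, \qquad b(x,Fy) = b(Vx,y)^{\sigma},
\end{equation}
and $e^t$ corresponds to the transpose $b^t$.
We call such a map $b$ a \emph{form} on $M$.

\begin{prop} \label{PR_field}
	Let $G$ be a finite group scheme over an algebraically closed field $k$ of any characteristic, and let $e$ be a pairing on $G$.
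	The following are equivalent.
	\begin{enumerate}
		\item The pairing $e$ is strongly alternating.
		\item There are a faithfully flat homomorphism $\pi: H \to G$ of finite group schemes and a pairing $\beta$ on $H$ such that $\pi^{\ast}e = \beta/\beta^t$.
	\end{enumerate}
	If $k$ has characteristic $p$ and $G$ has $p$-power order, they are also equivalent to:
	\begin{enumerate}
		\item[(3)] The form $b$ attached to $e$ satisfies $b(x,x)=0$ for all $x \in M$.
	\end{enumerate}
\end{prop}

\begin{proof}
	Lemma \ref{PR_descent} shows that (2) implies (1).
	The primary components of $G$ are orthogonal, so we can treat them separately.
	If the order of $G$ is invertible in $k$, then $G$ is a direct sum of cyclic constant groups with generators $x_i$.
	For $e$ alternating, put $\beta(x_i,x_j) = e(x_i,x_j)$ if $i<j$ and $\beta(x_i,x_j)=1$ otherwise.
	Then $e = \beta/\beta^t$.
	It remains to prove (3)$\Rightarrow$(2) and (1)$\Rightarrow$(3) for groups of $p$-power order in characteristic $p$.

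	Assume (3).
	Write $M = M' \oplus M'' \oplus M_0$, where $F$ is bijective on $M'$, $V$ is bijective on $M''$, and both are nilpotent on $M_0$.
	By \eqref{PR_FV}, the summands $M'$ and $M''$ are totally isotropic and orthogonal to $M_0$.
	On $M' \oplus M''$ we have $b = \gamma - \gamma^t$ with $\gamma(x'+x'',y'+y'') = b(x',y'')$.
	So we may assume that $M$ is killed by the two-sided ideal $J = (F^m,V^m)$ for some $m$.

	Choose a surjection onto $M$ from a free $D$-module $P$ with basis $x_1,\dots,x_h$, and pull $b$ back to $P$.
	Put $\phi_j = F^j$ and $\phi_{-j} = V^j$ for $j \geq 0$.
	Then $D = \bigoplus_{j \in \Z} W\phi_j$ is a graded ring and $J$ is homogeneous.
	A form $\gamma$ on $P$ is the same as a $D$-linear map $P \to \Hom_W(P,K/W)$, for the $D$-module structure on the target dictated by \eqref{PR_FV}.
	So it is determined by the values $\gamma(x_i,\phi_j x_l)$, and these can be prescribed freely.
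	We set
	\begin{equation*}
		\gamma(x_i,\phi_j x_l) =
		\begin{cases}
			b(x_i,\phi_j x_l) & \text{if } j>0, \text{ or if } j=0 \text{ and } i<l, \\
			0 & \text{otherwise.}
		\end{cases}
	\end{equation*}
	By \eqref{PR_FV}, we have $\gamma^t(x_i,\phi_j x_l) = \gamma(x_l,\phi_{-j}x_i)^{\sigma^j}$.
	Since $b^t=-b$ and $b(x_i,x_i)=0$, it follows that $\gamma - \gamma^t = b$.
	On each summand $W\phi_j x_l$, the linear map $\gamma(x_i,\cdot)$ is either $b(x_i,\cdot)$ or zero.
	So it kills the homogeneous submodule $JP$.
	As $\Hom_W(P/JP,K/W)$ is a $D$-module killed by $J$, the form $\gamma$ descends to $P/JP$.
	This module has finite length, because $p^m \in J$.
	It defines the group $H$ required in (2).

	Finally assume (1), so that $b^t=-b$.
	For odd $p$ this implies (3).
	Let $p=2$.
	The map $q(x) = b(x,x)$ is additive with values in $\frac{1}{2}W/W$, and $q(ax) = a^2q(x)$ for $a \in W$.
	By \eqref{PR_FV} and $FV=VF=2$, it vanishes on $FM$ and on $VM$.
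	Hence $q(x) = \frac{1}{2}\ell(x)^2$ for a $D$-linear map $\ell: M \to k$, where $F=V=0$ on $k$.
	Let $f: G \to \alpha_2$ be the homomorphism corresponding to $\ell$.
	The form $b_1(x,y) = \frac{1}{2}\ell(x)\ell(y)$ corresponds to the pullback by $f$ of a nontrivial pairing on $\alpha_2$, that is, to $e_1 = 1 + c\,f \otimes f$ with $c \in k^{\times}$.
	Now $b-b_1$ satisfies (3), so $e/e_1$ is strongly alternating by what we have already shown.
	Hence $e_1$ is strongly alternating.
	By Lemma \ref{PR_alpha} we have $f=0$, and so $q=0$.
\end{proof}

We end with the facts on line bundles that we need, see \cite[\S 23]{Mum70} and, over a general base, \cite{MB85}.
For a line bundle $L$ on an abelian scheme $A$, let $K(L)$ be the kernel of $\varphi_L: A \to A^{\vee}$.
The automorphisms of $L$ that cover a translation of $A$ form a central extension $\cG(L)$ of $K(L)$ by $\Gm$.
Its commutator pairing $e^L$ depends only on $\varphi_L$ and has the following properties.
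\begin{enumerate}
	\item[(M1)] We have $e^{L \otimes L'} = e^L e^{L'}$ on $K(L) \cap K(L')$.
	For a homomorphism $f$ to $A$, we have $e^{f^{\ast}L} = f^{\ast}e^L$ on $f^{-1}(K(L))$.
	\item[(M2)] If $\varphi_L$ is an isogeny, then $e^L$ is perfect.
	\item[(M3)] Let the base be an algebraically closed field, let $L$ be ample, and let $H \subseteq K(L)$ be a subgroup scheme on which $e^L$ is trivial.
	Then $L$ descends to an ample line bundle $\overline{L}$ on $A/H$, and $K(\overline{L}) = H^{\perp}/H$ with the induced pairing.
	\item[(M4)] For $x,y \in A[n]$, the value $e^{L^{n}}(x,y)$ is the Weil pairing of $x$ and $\varphi_L(y)$.
\end{enumerate}
We use (M4) to fix the sign of the Weil pairing.

\section{The moduli problem for kernels of polarizations}
\label{KE}

\subsection{The naive stack and the closed substack $\Kd$}

For a scheme $S$, let $\Knaive(S)$ be the groupoid of pairs $(G,e)$, where
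\begin{itemize}
	\item $G$ is a finite group scheme of order $d^2$ over $S$, and
	\item $e$ is a perfect alternating pairing on $G$.
\end{itemize}
Once a basis of $\cO_G$ is chosen, such a pair is given by finitely many structure constants.
So $\Knaive$ is the quotient of an affine scheme of finite type over $\Z$ by $\GL_{d^2}$.

\begin{defn}
	We denote by $\Kd \subseteq \Knaive$ the substack of pairs $(G,e)$ for which $e$ is strongly alternating.
\end{defn}

By Proposition \ref{PR_closed} this substack is closed.
By Remark \ref{PR_auto} it coincides with $\Knaive$ over $\Z[1/2]$.

A polarization $\lambda$ of an abelian scheme is \'etale locally of the form $\varphi_L$ with $L$ ample \cite[Chap.\ I, \S 1]{FC90}.
The pairings $e^L$ glue to a pairing $e^{\lambda}$ on $\ker \lambda$.
It is perfect by (M2) and strongly alternating by Lemma \ref{PR_theta}.
We obtain the morphism
\begin{equation*}
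	\kappa: \cA_{g,d} \longrightarrow \Kd, \qquad (A,\lambda) \longmapsto (\ker\lambda, e^{\lambda}),
\end{equation*}
of algebraic stacks of finite type over $\Z$.

\begin{proof}[Proof of Proposition \ref{IN_naive}]
	Let $E$ be a supersingular elliptic curve over $k = \overline{\mathbb{F}}_2$.
	Give $A = E^g$ the product polarization $\lambda$ which is $2^n$ times the principal one on the first factor and principal on the others.
	Then $\ker \lambda = E[2^n]$, and there is a nonzero homomorphism $f: E[2^n] \to \alpha_2$.
	Consider the alternating pairings $e_c = e^{\lambda} \cdot (1 + c\,f \otimes f)$.
	By Lemma \ref{PR_alpha}, they are not strongly alternating for $c \neq 0$.
	For all but finitely many $c \in k^{\times}$, the pairing $e_c$ is perfect, so it gives a point of $\Knaive$ outside the image of $\kappa$.
	For $c = \varepsilon \in k[\varepsilon]/(\varepsilon^2)$, it gives a first order deformation of $\kappa(A,\lambda)$ in $\Knaive$ which does not lift to $\cA_{g,d}$.
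\end{proof}

\subsection{The main theorem}

\begin{thm} \label{KE_thm}
	The morphism $\kappa: \cA_{g,d} \to \Kd$ is smooth for all $g$ and $d$.
	For fixed $d$, it is surjective for all sufficiently large $g$.
\end{thm}

We begin with geometric points.

\begin{lem} \label{KE_geom}
	Let $G$ be a finite group scheme over an algebraically closed field, and let $e$ be a perfect strongly alternating pairing on $G$.
	Then $(G,e) \cong (K(L),e^L)$ for an ample line bundle $L$ on some abelian variety.
	In particular, the order of $G$ is a square.
\end{lem}

\begin{proof}
	Choose $\pi: H \to G$ and $\beta$ as in Proposition \ref{PR_field} (2).
	By \cite[Thm.\ 3.1.1]{BBM82}, the group $H$ is the kernel of an isogeny $\psi: B \to C$ of abelian varieties.
	Let $L_0$ be the pullback to $B \times C^{\vee}$ of the Poincar\'e bundle of $C$.
	Then $K(L_0) = H \times \ker \psi^{\vee}$.
	The bundle $L_0$ is trivial on $B \times 0$ and on $0 \times C^{\vee}$, so $e^{L_0}$ is trivial on both factors by (M1).
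	By (M2) it identifies $\ker \psi^{\vee}$ with $H^D$, in such a way that
	\begin{equation*}
		e^{L_0}\bigl((x,\chi),(y,\chi')\bigr) = \chi(y)/\chi'(x).
	\end{equation*}
	Hence $x \mapsto (x,\beta(x,\cdot))$ is an isometric embedding of $(H,\pi^{\ast}e)$ into $(K(L_0),e^{L_0})$.

	Let $L_1$ be ample on $B \times C^{\vee}$, and let $m \geq 1$ kill $K(L_0)$.
	Then $K(L_0) \subseteq K(L_1^m)$.
	If $m^2$ divides $n$, the pairing of $L_1^n$ is trivial on $K(L_0)$ by (M1).
	For large such $n$, the bundle $L_2 = L_0 \otimes L_1^n$ is ample, and $(H,\pi^{\ast}e)$ embeds isometrically into $(K(L_2),e^{L_2})$.
	The subgroup $\ker \pi$ is orthogonal to $H$.
	Applying (M3) to $\ker \pi$, we obtain an isometric embedding of $(G,e)$ into $(K(L),e^L)$ for an ample line bundle $L$.

	Among all such embeddings, choose one for which the order of $K(L)$ is minimal.
	Since $e$ is perfect, $K(L) = G \times G^{\perp}$.
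	If $G^{\perp} \neq 0$, it contains a subgroup scheme $H_0$ of prime order.
	The restriction of $e^L$ to $H_0$ is strongly alternating, and therefore trivial.
	This is clear if $H_0$ is constant.
	Otherwise it follows from Proposition \ref{PR_field} (3), as the Dieudonn\'e module of $H_0$ has length one.
	Now $G$ embeds isometrically into $H_0^{\perp}/H_0$, and (M3) contradicts minimality.
	So $G = K(L)$.
\end{proof}

For smoothness, we use the deformation theory of schemes with a group action, \emph{cf.}\ \cite{Ill72}.
We recall the argument in the simple case that we need.
Let $R' \to R$ be a surjection of artinian local rings with algebraically closed residue field $k$, whose kernel $I$ is killed by the maximal ideal of $R'$.
Let $H'$ be a flat affine group scheme of finite type over $R'$, not necessarily commutative, and put $H = H'_R$.
Let $Y \to B$ be an $H$-torsor, where $B$ is separated and of finite type over $R$ and $Y$ is smooth over $R$.
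The tangent bundle of $Y_k$ descends to a vector bundle $\Theta_Y$ on $B_k$, whose sections are the invariant vector fields.
A \emph{lifting} of $Y$ is a smooth $R'$-scheme $Y'$ with an $H'$-action and an equivariant isomorphism $Y'_R \cong Y$.

\begin{lem} \label{KE_obs}
	There is a class $o(Y) \in H^2(B_k,\Theta_Y) \otimes_k I$ which vanishes if and only if $Y$ has a lifting.
	Let $f: Y_1 \to Y_2$ be equivariant for the reduction of a homomorphism $H'_1 \to H'_2$, and let $\overline{f}: B_1 \to B_2$ be the induced morphism.
	Then
	\begin{equation*}
		df(o(Y_1)) = \overline{f}^{\ast}o(Y_2) \quad \text{in } H^2(B_{1,k},\overline{f}^{\ast}\Theta_{Y_2}) \otimes_k I.
	\end{equation*}
\end{lem}

\begin{proof}
	Suppose first that $B$, and hence $Y$, is affine.
	The scheme $H^i \times Y$ is the $(i+1)$-fold fiber power of $Y$ over $B$.
	So the cochain complex of $H_k$ with coefficients in an equivariant vector bundle on $Y_k$ is the descent complex for $Y_k \to B_k$.
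	It is exact in positive degrees.

	Choose a smooth affine $R'$-scheme $Y'$ reducing to $Y$, and extend the action to a morphism $\mu: H' \times Y' \to Y'$.
	Since $H'$ is flat, the difference between $\mu(h_1,\mu(h_2,y))$ and $\mu(h_1h_2,y)$ is a $2$-cocycle with coefficients in $T_{Y_k} \otimes I$.
	It is a coboundary, so we can modify $\mu$ to make it associative.
	Then $\mu(1,\cdot)$ is an idempotent automorphism, hence the identity, and $Y'$ is a lifting.
	Likewise, given liftings of affine $Y_1$ and $Y_2$, extend $f$ to any morphism between them.
	Its failure to be equivariant is a $1$-cocycle with coefficients in $f^{\ast}T_{Y_{2,k}} \otimes I$.
	So equivariant extensions exist, and they form a torsor under $H^0(B_{1,k},\overline{f}^{\ast}\Theta_{Y_2}) \otimes I$.
	In particular, liftings of $Y$ are unique up to isomorphism, with automorphism group $H^0(B_k,\Theta_Y) \otimes I$.

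	In general, cover $B$ by affine open subsets.
	Choose liftings over them and isomorphisms over the pairwise intersections.
	The failure of the gluing condition is a \v{C}ech $2$-cocycle, and $o(Y)$ is its class.
	Given $f$, choose compatible covers and equivariant local extensions of $f$.
	Their differences form a $1$-cochain whose coboundary is the difference of the cocycles representing $df(o(Y_1))$ and $\overline{f}^{\ast}o(Y_2)$.
\end{proof}

\begin{lem} \label{KE_lift}
	Let $L$ be an ample line bundle on an abelian scheme $A$ over $R$, and let $Y \to A$ be the associated $\Gm$-torsor.
	Let $\cG'$ be a theta group over a finite group scheme $G'$ over $R'$, whose reduction to $R$ is $\cG(L)$.
	Then $Y$ has a lifting with respect to $\cG'$.
\end{lem}

\begin{proof}
	Put $G = K(L)$, $B = A/G$ and $\mathfrak{t} = \Lie A_k$.
	Then $A \to B$ is a $G$-torsor with $\Theta_A = \mathfrak{t} \otimes \cO_{B_k}$, and $Y \to B$ is a $\cG(L)$-torsor.
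	Write $\mathrm{H}^i = H^i(B_k,\cO_{B_k})$.
	Since $B_k$ is an abelian variety, $\dim \mathrm{H}^1 = \dim \mathfrak{t}$, the classes in $\mathrm{H}^1$ are primitive, and the cup product identifies $\mathrm{H}^2$ with $\bigwedge^2 \mathrm{H}^1$ \cite[Chap.\ VII]{Ser59}.

	We first show that the obstruction $o(A) \in \mathfrak{t} \otimes \mathrm{H}^2 \otimes I$ with respect to $G'$ vanishes.
	This is Grothendieck's argument (see \cite[\S 2.2]{Oor71}), applied equivariantly.
	The projections $p_1,p_2$ and the addition $m$ are morphisms $A \times A \to A$ which are equivariant for the corresponding homomorphisms $G' \times G' \to G'$.
	Since $dm = dp_1 + dp_2$, Lemma \ref{KE_obs} gives
	\begin{equation*}
		\overline{m}^{\ast}o(A) = \overline{p}_1^{\ast}o(A) + \overline{p}_2^{\ast}o(A).
	\end{equation*}
	On $\mathrm{H}^2$, the map $\overline{m}^{\ast} - \overline{p}_1^{\ast} - \overline{p}_2^{\ast}$ sends $\xi \wedge \eta$ to $\xi \otimes \eta - \eta \otimes \xi$.
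	It is injective in every characteristic, so $o(A)=0$.

	Since $\Gm$ is central in $\cG(L)$, the projection $Y \to A$ gives an exact sequence
	\begin{equation} \label{KE_Atiyah}
		0 \longrightarrow \cO_{B_k} \longrightarrow \Theta_Y \longrightarrow \mathfrak{t} \otimes \cO_{B_k} \longrightarrow 0.
	\end{equation}
	We claim that the connecting map $\delta: \mathfrak{t} \to \mathrm{H}^1$ is bijective.
	If $\delta(v)=0$, then $v$ lifts to an invariant vector field on $Y_k$.
	This is an automorphism of $Y_{k[\varepsilon]}$ which covers the translation by $v \in A(k[\varepsilon])$ and commutes with the action of the group scheme $\cG(L)$.
	As it commutes with $\Gm$, it is a point of $\cG(L)(k[\varepsilon])$, and this point is central.
	So $v \in G(k[\varepsilon])$ and $e^L(v,\cdot)=1$.
	By (M2) we get $v=0$.
	Thus $\delta$ is injective, and the claim follows by comparing dimensions.

	The next connecting map $\mathfrak{t} \otimes \mathrm{H}^1 \to \mathrm{H}^2$ of \eqref{KE_Atiyah} is $v \otimes \xi \mapsto \pm\,\delta(v) \cup \xi$, so it is surjective.
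	Hence $H^2(B_k,\Theta_Y) \to \mathfrak{t} \otimes \mathrm{H}^2$ is injective.
	By Lemma \ref{KE_obs}, the image of $o(Y)$ is $o(A)=0$.
	So $o(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KE_thm}]
	Both stacks are of finite type over $\Z$, so it suffices to verify the infinitesimal criterion for surjections $R' \to R$ as above.
	Let $(A,\lambda) \in \cA_{g,d}(R)$, and let $(G',e') \in \Kd(R')$ be a deformation of $(\ker\lambda,e^{\lambda})$.
	Since $R$ is strictly henselian, $\lambda = \varphi_L$ for an ample line bundle $L$.
	By Theorem \ref{TH_thm} (2), the theta group $\cG(L)$ lifts to a theta group $\cG'$ over $G'$ with commutator pairing $e'$.
	Let $Y'$ be a lifting as in Lemma \ref{KE_lift}.

	Over an affine open subset of $A$ on which $L$ is trivial, the action of $\Gm \subseteq \cG'$ makes $Y'$ the spectrum of a flat $\Z$-graded $R'$-algebra.
	This algebra has a unit of degree $1$, because its reduction has one.
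	So $Y'$ is the $\Gm$-torsor of a line bundle $L'$ on a flat deformation $A'$ of $A$.
	The scheme $A'$ is smooth and proper over $R'$.
	After lifting the zero section, it is an abelian scheme \cite[Prop.\ 6.15]{MFK94}, and $L'$ is ample.

	The group $G'$ acts on $A'$.
	The automorphism of $A' \times G'$ given by the universal point of $G'$ is the composite of a translation and a homomorphism of abelian schemes over $G'$.
	This homomorphism is the identity modulo $I$, hence the identity by rigidity \cite[\S 6.1]{MFK94}.
	So $G'$ acts by translations, through a homomorphism $G' \to A'$.
	This is a closed immersion, since it is one modulo $I$.
	The action of $\cG'$ on $Y'$ now shows that $G' \subseteq K(L')$ and that $e^{L'}$ restricts to $e'$.
	Both groups have order $d^2$, so they are equal.
	Thus $(A',\varphi_{L'})$ is a deformation of $(A,\lambda)$ inducing the given deformation $(G',e')$.
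	This proves that $\kappa$ is smooth.

	In particular, the image of $\cA_{g,d}$ in $\Kd$ is open.
	These images increase with $g$, as one sees by taking the product with a principally polarized elliptic curve.
	They cover $\Kd$ by Lemma \ref{KE_geom}.
	Since $\Kd$ is quasi-compact, one of them is all of $\Kd$.
\end{proof}

\begin{cor} \label{KE_Raynaud}
	Let $G$ be a finite group scheme over a scheme $S$, and let $e$ be a pairing on $G$.
	\begin{enumerate}
		\item The pairing $e$ is perfect and strongly alternating if and only if, \'etale locally on $S$, the pair $(G,e)$ is isomorphic to $(\ker\lambda,e^{\lambda})$ for a polarized abelian scheme $(A,\lambda)$.
		\item The pairing $e$ is strongly alternating if and only if, \'etale locally on $S$, the pair $(G,e)$ embeds isometrically into some $(\ker\lambda,e^{\lambda})$.
	\end{enumerate}
\end{cor}

\begin{proof}
	In both parts, only the existence of $(A,\lambda)$ remains to be shown.
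	In (1), the order of $G$ is locally constant and a square by Lemma \ref{KE_geom}.
	So $(G,e)$ locally defines a morphism $S \to \Kd$.
	A smooth surjective morphism of algebraic stacks with target $S$ has sections \'etale locally, so Theorem \ref{KE_thm} applies.
	For (2), apply (1) to $G \times G^D$ with the perfect strongly alternating pairing $((x,\chi),(y,\chi')) \mapsto e(x,y)\chi(y)/\chi'(x)$.
\end{proof}

\subsection{Flatness and lifting to characteristic zero}

We use two known results.
Let $(A,\lambda)$ be a polarized abelian variety of dimension $g$ over an algebraically closed field $k$ of characteristic $p$.
By a theorem of Mumford \cite[Thm.\ 2.3.3]{Oor71}, its universal deformation ring is the quotient of $W(k)[[t_1,\dots,t_{g^2}]]$ by an ideal with $g(g-1)/2$ generators.
By Norman and Oort \cite[Thm.\ 3.1]{NO80}, the stack $\cA_{g,d} \otimes \mathbb{F}_p$ has pure dimension $g(g+1)/2$.
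So these generators and $p$ form a regular sequence.
Hence the deformation ring is flat over $W(k)$, and $\cA_{g,d}$ is flat and a local complete intersection over $\Z$.

\begin{thm} \label{KE_flat}
	\begin{enumerate}
		\item The stack $\Kd$ is flat and a local complete intersection over $\Z$.
		It is the schematic closure of $\Knaive \otimes \mathbb{Q}$ in $\Knaive$.
		\item Let $G$ be a finite group scheme over an algebraically closed field $k$ of characteristic $p$, with a perfect alternating pairing $e$.
		Then $(G,e)$ lifts to a complete noetherian local domain of characteristic $0$ with residue field $k$ if and only if $e$ is strongly alternating.
	\end{enumerate}
\end{thm}

\begin{proof}
	(1) The property of being a flat local complete intersection descends along the smooth surjection $\cA_{g,d} \to \Kd$ for large $g$.
	A flat closed substack with the same generic fiber is the schematic closure of that fiber.

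	(2) If $(G,e)$ lifts, the lifted alternating pairing is strongly alternating by Remark \ref{PR_auto}, and so is $e$.
	Conversely, write $(G,e) = (\ker\lambda,e^{\lambda})$ by Lemma \ref{KE_geom}.
	The quotient of the deformation ring of $(A,\lambda)$ by a minimal prime is a domain of characteristic $0$.
	The kernel of the universal polarization over it is the required lift.
\end{proof}

\begin{rmk}
	By Theorem \ref{KE_thm}, the singularity of $\cA_{g,d}$ at $(A,\lambda)$ depends, up to smooth equivalence, only on $(\ker\lambda,e^{\lambda})$.
	The local structure of $\cA_{g,d}$, and its relation to the kernel of the polarization, has been studied with Dieudonn\'e theory by Crick \cite{Cri75}, Norman \cite{Nor75} and de Jong \cite{dJ93}.
	We claim no novelty for this consequence in the cases covered by their work.
\end{rmk}

\section{The moduli problem for truncated Barsotti--Tate groups}
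\label{BT}

\subsection{The stack $\cB_{g,n}$}

Fix a prime $p$ and integers $g,n \geq 1$.
For a scheme $S$, let $\cB_{g,n}(S)$ be the groupoid of pairs $(G,e)$, where
\begin{itemize}
	\item $G$ is a truncated Barsotti--Tate group of level $n$ and height $2g$ over $S$, see \cite[\S 1]{Ill85}, and
	\item $e$ is a perfect strongly alternating pairing on $G$.
\end{itemize}
This is a substack of $\Kd$ for $d = p^{ng}$.
By (M4), the $p^n$-torsion of a principally polarized abelian scheme $(A,\lambda)$, with its Weil pairing, is $\kappa(A,p^n\lambda)$.
This defines a morphism
\begin{equation*}
	\kappa_n: \cA_g \longrightarrow \cB_{g,n}.
\end{equation*}

Let $(G,e) \in \cB_{g,n+1}(S)$.
The homomorphism $p: G \to G[p^n]$ is faithfully flat, and its kernel $G[p]$ is the radical of $e^p$.
So there is a unique pairing $\overline{e}$ on $G[p^n]$ with
\begin{equation} \label{BT_trunc}
	\overline{e}(px,py) = e(x,y)^p,
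\end{equation}
and it is perfect.
It is strongly alternating by Lemma \ref{PR_descent}.
We obtain the truncation morphism $\cB_{g,n+1} \to \cB_{g,n}$, whose composite with $\kappa_{n+1}$ is $\kappa_n$.

A \emph{principal quasi-polarization} of a $p$-divisible group $X$ is a system of perfect skew pairings $e_n$ on the groups $X[p^n]$, related by \eqref{BT_trunc}.
No further condition is needed at infinite level.

\begin{lem} \label{BT_pdiv}
	The pairings $e_n$ of a principally quasi-polarized $p$-divisible group over any scheme are strongly alternating.
\end{lem}

\begin{proof}
	For odd $p$, we have $e_n = \beta/\beta^t$ with $\beta = e_n^{(p^n+1)/2}$.
	For $p=2$, the pullback of $e_n$ to $X[2^{n+1}]$ is $e_{n+1}^2 = e_{n+1}/e_{n+1}^t$, and Lemma \ref{PR_descent} applies.
\end{proof}

\subsection{The main theorem for truncated Barsotti--Tate groups}

\begin{thm} \label{BT_thm}
	The stack $\cB_{g,n}$ is algebraic and smooth over $\Z$.
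	The morphisms $\kappa_n: \cA_g \to \cB_{g,n}$ and $\cB_{g,n+1} \to \cB_{g,n}$ are smooth and surjective.
\end{thm}

Again we treat geometric points first.
Once Proposition \ref{PR_field} is available, this is a standard computation with Dieudonn\'e modules, \emph{cf.}\ \cite{Oor01} and \cite{Wed01}.
We include it to show that it works for $p=2$.

\begin{lem} \label{BT_geom}
	Let $k$ be an algebraically closed field.
	Every object $(G,e)$ of $\cB_{g,n}(k)$ is isomorphic to $\kappa_n(A,\lambda)$ for some $(A,\lambda) \in \cA_g(k)$.
\end{lem}

\begin{proof}
	If $p$ is invertible in $k$, all objects are isomorphic.
	So let $k$ have characteristic $p$.
	The Dieudonn\'e module $M$ of $G$ is free of rank $2g$ over $W_n = W/p^n$.
	By Proposition \ref{PR_field}, the pairing $e$ gives a perfect alternating form $b$ on $M$, with values in $p^{-n}W/W \cong W_n$.
	On $M/pM$, the kernel of $F$ is the image of $V$.
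	By \eqref{PR_FV} it is also the orthogonal complement of this image.
	So $VM/pM$ is a Lagrangian subspace.

	Choose a symplectic basis $t_1,\dots,t_g,l_1,\dots,l_g$ of $M$ such that the $l_i$ span $VM/pM$.
	Since $pM \subseteq VM$, we can write $l_i = Vy_i$.
	Put $x_i = Ft_i$.
	From \eqref{PR_FV} we get
	\begin{equation*}
		b(x_i,x_j) = 0, \qquad b(x_i,y_j) = \delta_{ij}, \qquad p\,b(y_i,y_j) = b(Fl_i,y_j) = 0.
	\end{equation*}
	Replace $y_j$ by $y_j + \sum_{i<j} b(y_i,y_j)x_i$.
	This does not change $Vy_j$, because $Vx_i = pt_i$.
	Since $b$ is alternating, we now have $b(y_i,y_j)=0$ for all $i$ and $j$.
	So $(x_i,y_i)$ is a second symplectic basis.

	Let $(\widetilde{M},\widetilde{b})$ be the free symplectic $W$-module on the basis $(t_i,l_i)$.
	As $\Sp_{2g}$ is smooth, $(x_i,y_i)$ lifts to a symplectic basis $(\widetilde{x}_i,\widetilde{y}_i)$ of $\widetilde{M}$.
	The formulas
	\begin{equation*}
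		Ft_i = \widetilde{x}_i, \qquad Fl_i = p\widetilde{y}_i, \qquad V\widetilde{x}_i = pt_i, \qquad V\widetilde{y}_i = l_i
	\end{equation*}
	make $(\widetilde{M},\widetilde{b})$ a principally quasi-polarized Dieudonn\'e module reducing to $(M,b)$.

	The isocrystal $N = \widetilde{M}[1/p]$ with its form is determined up to isomorphism by its slopes.
	Indeed, the parts of slope $<1/2$ and $>1/2$ are totally isotropic and dual to each other.
	The part of slope $1/2$ is obtained by extension of scalars from the $\mathbb{Q}_{p^2}$-vector space on which $F=V$.
	On this space, $h(x,y) = \widetilde{b}(x,Fy)$ is a non-degenerate skew-hermitian form.
	Choose $x$ with $h(x,x) \neq 0$.
	Replacing $x$ by $ax$ or by $Fx$ multiplies $h(x,x)$ by $aa^{\sigma}$ or by $-p$.
	These factors generate $\mathbb{Q}_p^{\times}$, so we can normalize $h(x,x)$ to be a fixed nonzero element of trace $0$.
	Then we split off the span of $x$ and $Fx$ and use induction.

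	The slopes of $N$ are symmetric, so by the theorem of Honda and Serre \cite{Tat71} they are the slopes of an abelian variety $A_0$ of dimension $g$ over $k$.
	After an isogeny, $A_0$ has a principal polarization $\lambda_0$ \cite[\S 23]{Mum70}.
	By the previous paragraph, $\widetilde{M}$ is a self-dual Dieudonn\'e lattice in the isocrystal of $(A_0,\lambda_0)$.
	It defines an abelian variety $A$ with a $p$-power quasi-isogeny to $A_0$.
	By self-duality, the pullback $\lambda$ of $\lambda_0$ is a principal polarization, and $\kappa_n(A,\lambda) \cong (G,e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BT_thm}]
	Put $d = p^{ng}$, and let $\mathcal{Z} \subseteq \Kd$ be the closed substack where $p^n$ kills $G$.
	We claim that $\kappa_n: \cA_g \to \mathcal{Z}$ is smooth.
	Let $R' \to R$ be as in section \ref{KE}, let $(A,\lambda) \in \cA_g(R)$, and let $(G',e') \in \mathcal{Z}(R')$ be a deformation of $\kappa_n(A,\lambda)$.
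	By Theorem \ref{KE_thm}, it is induced by a deformation $(A',\mu')$ of $(A,p^n\lambda)$.
	The kernel of $\mu'$ is killed by $p^n$ and has order $p^{2ng}$, so it equals $A'[p^n]$.
	Hence $\mu' = p^n\lambda'$ for an isomorphism $\lambda'$ lifting $\lambda$.
	This is a principal polarization, which proves the claim.

	Let $\mathcal{U} \subseteq \mathcal{Z}$ be the image of $\kappa_n$, an open substack.
	The group scheme underlying an object of $\mathcal{U}$ is \'etale locally of the form $A[p^n]$, so $\mathcal{U} \subseteq \cB_{g,n}$.
	Conversely, all geometric fibers of an object of $\cB_{g,n}$ lie in $\mathcal{U}$ by Lemma \ref{BT_geom}.
	Thus $\cB_{g,n} = \mathcal{U}$ is algebraic, and $\kappa_n: \cA_g \to \cB_{g,n}$ is smooth and surjective.

	Smoothness can be checked after composing with a smooth surjection onto the source.
	So $\cB_{g,n}$ is smooth over $\Z$ because $\cA_g$ is.
	In the same way, $\cB_{g,n+1} \to \cB_{g,n}$ is smooth and surjective because $\kappa_n$ is.
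\end{proof}

\begin{cor} \label{BT_cor}
	Let $S$ be an affine scheme and $S_0 \subseteq S$ a closed subscheme defined by a nilpotent ideal.
	Let $X_0$ be a principally quasi-polarized $p$-divisible group of height $2g$ over $S_0$.
	Let $(G,e)$ be a truncated Barsotti--Tate group with a pairing over $S$ which deforms $(X_0[p^n],e_n)$.
	Then $(G,e)$ is induced by a principally quasi-polarized deformation of $X_0$ if and only if $e$ is strongly alternating.
\end{cor}

\begin{proof}
	The condition is necessary by Lemma \ref{BT_pdiv}.
	If it holds, then $(G,e) \in \cB_{g,n}(S)$.
	By the same lemma, the truncations of $X_0$ are compatible objects of the groupoids $\cB_{g,m}(S_0)$.
	The morphisms $\cB_{g,m+1} \to \cB_{g,m}$ are smooth and $S$ is affine.
	So, starting from $(G,e)$, we can lift these objects compatibly to $S$ for all $m \geq n$.
	The resulting system is the required deformation.
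\end{proof}

\section{A theorem on the existence of theta groups}
\label{TH}

It remains to construct the theta groups used in Lemma \ref{PR_descent} and in the proof of Theorem \ref{KE_thm}.
Let $G$ be a finite group scheme over a scheme $S$.

\begin{thm} \label{TH_thm}
	Let $e$ be a strongly alternating pairing on $G$.
	\begin{enumerate}
		\item \'Etale locally on $S$, there is a theta group over $G$ with commutator pairing $e$.
		\item Let $S$ be the spectrum of an artinian local ring and $S_0 \subseteq S$ a non-empty closed subscheme.
		Every theta group over $G_{S_0}$ with commutator pairing $e_{S_0}$ lifts to a theta group over $G$ with commutator pairing $e$.
	\end{enumerate}
\end{thm}

Part (1) and Lemma \ref{PR_theta} together give Theorem \ref{IN_theta}.
We will deduce the theorem from the smoothness of a scheme of cocycles.
Let $Z_e$ be the functor sending an $S$-scheme $T$ to the set of invertible functions $c$ on $G_T \times_T G_T$ with
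\begin{equation} \label{TH_cocycle}
	c(x,y)\,c(x+y,z) = c(y,z)\,c(x,y+z), \qquad c/c^t = e.
\end{equation}
It is represented by a scheme which is affine and of finite presentation over $S$.
A point $c$ defines the theta group $\Gm \times G$ with multiplication $(a,x)(a',y) = (aa'c(x,y),x+y)$, whose commutator pairing is $e$.
For the trivial pairing we obtain the group scheme $Z_1$ of symmetric cocycles.
If $c \in Z_e(T)$, multiplication by $c$ is an isomorphism $Z_{1,T} \cong Z_{e,T}$.

Let $U$ be the smooth affine $S$-group scheme of invertible functions on $G$.
The first lemma is well known.

\begin{lem} \label{TH_Z1}
	The scheme $Z_1$ is smooth over $S$.
\end{lem}

\begin{proof}
	Consider the homomorphism $U \to Z_1$ sending $a$ to $a(x)a(y)/a(x+y)$.
	Its kernel is $G^D$, and it is an epimorphism of fppf sheaves by Lemma \ref{PR_theta} (1).
	So $Z_1$ has a finite locally free cover by the smooth scheme $U$.
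\end{proof}

The main step is to produce a point of $Z_e$ over some extension of the base.
We do so by realizing the commutation relation with operators on the coordinate ring of $U$.
The resulting cocycle with central coefficients is similar to the generic cocycles of Aljadeff and Kassel \cite{AK08}.

\begin{lem} \label{TH_op}
	Let $S = \Spec R$.
	Assume that $\cO_G$ is free over $R$ and that $e = u/u^t$ for a unit $u$.
	Then there is a commutative $R$-algebra $C$ with $Z_e(C) \neq \emptyset$ such that $R \to C$ has an $R$-linear retraction.
\end{lem}

\begin{proof}
	Let $P$ be the coordinate ring of $U$.
	For an $R$-algebra $R_1$ and $x \in G(R_1)$, put $u_x = u(x,\cdot) \in U(R_1)$.
	Define an $R_1$-linear automorphism $T(x)$ of $P \otimes_R R_1$ by
	\begin{equation*}
		(T(x)f)(a) = a(x)\,f(u_x a),
	\end{equation*}
	where $a$ runs through the points of $U$ with values in $R_1$-algebras.
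	It is a translation followed by multiplication with a unit.
	We have
	\begin{equation*}
		(T(x)T(y)f)(a) = u(x,y)\,a(x)\,a(y)\,f(u_xu_ya),
	\end{equation*}
	and therefore
	\begin{equation} \label{TH_comm}
		T(x)T(y) = e(x,y)\,T(y)T(x).
	\end{equation}

	Let $\End_R(P)$ be the algebra of $R$-linear endomorphisms of $P$.
	If $R_1$ is finite and free over $R$, then $\End_{R_1}(P \otimes R_1) = \End_R(P) \otimes R_1$.
	So the universal point of $G$ gives a unit $T \in \End_R(P) \otimes \cO_G$.
	Let $E \subseteq \End_R(P)$ be the $R$-subalgebra generated by the coefficients of $T$ and $T^{-1}$ with respect to a basis of $\cO_G$, and let $C$ be the center of $E$.
	Put
	\begin{equation*}
		c(x,y) = T(x)\,T(y)\,T(x+y)^{-1} \in E \otimes \cO_G \otimes \cO_G.
	\end{equation*}
	By \eqref{TH_comm} and the bimultiplicativity of $e$, the element $c(x,y)$ commutes with $T(z)$ in $E \otimes \cO_G^{\otimes 3}$.
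	Comparing coefficients, we see that the coefficients of $c$ and $c^{-1}$ commute with those of $T$ and $T^{-1}$.
	So $c$ is a unit of $C \otimes \cO_G \otimes \cO_G$.
	Computing $T(x)T(y)T(z)$ in two ways gives the first equation of \eqref{TH_cocycle}, and \eqref{TH_comm} gives the second.
	Hence $c \in Z_e(C)$.

	Finally, send $\theta \in C$ to the value of the function $\theta(1) \in P$ at the identity of $U$.
	This is an $R$-linear retraction of $R \to C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH_thm}]
	We show that $Z_e$ is smooth and surjective over $S$.
	This is Zariski local, so we may assume that we are in the situation of Lemma \ref{TH_op}.
	Let $\rho: C \to R$ be the retraction.
	We have $Z_{e,C} \cong Z_{1,C}$, and this is smooth and surjective over $C$ by Lemma \ref{TH_Z1}.

	Flatness descends along $R \to C$ by the usual argument for pure ring maps.
	Namely, write the coordinate ring of $Z_e$ as $\Phi/Q$ with $\Phi$ a free $R$-module, and let $Q_C$ be the image of $Q \otimes C$ in $\Phi \otimes C$.
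	Let $\mathfrak{a} \subseteq R$ be an ideal and $v \in Q \cap \mathfrak{a}\Phi$.
	Since $(\Phi \otimes C)/Q_C$ is flat over $C$, we have $v \otimes 1 \in \mathfrak{a}Q_C$.
	Applying $1 \otimes \rho$ gives $v \in \mathfrak{a}Q$.
	So $Q \cap \mathfrak{a}\Phi = \mathfrak{a}Q$ for all $\mathfrak{a}$, and $Z_e$ is flat over $R$.

	The retraction also shows that $C \otimes_R k \neq 0$ for every residue field $k$ of $R$.
	So every fiber of $Z_e$ becomes smooth and non-empty over some field extension, and is therefore smooth and non-empty.
	As $Z_e$ is flat and of finite presentation, it is smooth and surjective over $S$.

	In particular, $Z_e$ has sections \'etale locally, which proves (1).
	In (2), the given theta group is a trivial $\Gm$-torsor over the artinian scheme $G_{S_0}$.
	So it is defined by a point of $Z_e(S_0)$.
	By smoothness, this point lifts to $Z_e(S)$.
\end{proof}

\end{document}
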